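\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[The first fundamental theorem for $GL(m|1)$]{The first fundamental theorem for $GL(m|1)$ and $OSp(1|2n)$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier, Etingof, Kleshchev and Ostrik showed that in characteristic $p$, permutations need not span the $GL(m|n)$-endomorphisms of tensor space. They asked whether permutations always span when $p>m+n$. We prove that they do when $m$ or $n$ equals $1$. For these groups we give a basis of the invariants in every odd characteristic and determine exactly when permutations span. We do the same for $OSp(1|2n)$ and perfect matchings. The proofs adapt Kim's embedding of the skein action, which sends a block of a set partition to the sum of its pairs. As an application, we find the composition multiplicities of a family of Specht modules.
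\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the invariant theory of supergroups over an algebraically closed field $\Bbbk$ of odd characteristic $p$. The symmetric group $\symm_r$ acts on the $r$th tensor power of the superspace $V=\Bbbk^{m|n}$, giving an algebra map
\[
\Phi_r:\Bbbk\symm_r\longrightarrow \End_{GL(m|n)}(V^{\otimes r}).
\]
The {\em first fundamental theorem} is the assertion that $\Phi_r$ is surjective. It holds in characteristic zero by work of Sergeev \cite{Sergeev} and of Berele and Regev \cite{BR}. It holds in every characteristic when $mn=0$ by work of De Concini and Procesi \cite{DP}.

Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} discovered that it can fail. They proved that if $mn\neq0$ and $\Phi_r$ is surjective for all $r$, then $p>m+n$, and they asked whether this condition is sufficient. They proved sufficiency for $GL(1|1)$, and to our knowledge no other case with $mn\ne0$ has been known. They also posed two further problems: to show that the dimension of the target of $\Phi_r$ does not depend on $p$, and to find the integral elements which supply the missing endomorphisms. For $GL(2|1)$ with $p=3$ and $r=5$, they showed that the missing element is one third of the antisymmetrizer.

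We solve all three problems for $GL(m|1)$, and hence for the isomorphic group $GL(1|m)$. From now on $m\geq1$ and $V=\Bbbk^{m|1}$. Let $\HH$ be the set of partitions $\lambda$ with $\lambda_{m+1}\leq1$, and let $f^\lambda$ be the number of standard tableaux of shape $\lambda$.

\begin{theorem}\label{mainGL}
For every odd $p$, the algebra $\End_{GL(m|1)}(V^{\otimes r})$ has dimension $\sum_{\lambda\in\HH,\,|\lambda|=r}(f^\lambda)^2$. It is generated by $\symm_r$ and the reductions modulo $p$ of the operators
\[
\frac{1}{(k-m)!}\sum_{\sigma\in\symm_k}\sgn(\sigma)\,\sigma\qquad(m<k\leq r),
\]
which are defined over $\ZZ$. The map $\Phi_r$ is surjective if and only if $p>m+1$ or $r<m+p$.
\end{theorem}

When $m$ is even, the orthosymplectic supergroup $OSp(1|m)$ acts on $V$, and each perfect matching of $[k]:=\{1,\dots,k\}$ gives an invariant in $V^{\otimes k}$. In characteristic zero these span all invariants; see Lehrer and Zhang \cite{LZ}. We obtain the following in characteristic $p$.

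\begin{theorem}\label{mainOSp}
Let $m$ and $k$ be even. Perfect matchings span the $OSp(1|m)$-invariants of $V^{\otimes k}$ if and only if $p>m+1$ or $k<m+p$.
\end{theorem}

Our starting point is a construction of Kim \cite{Kim}. He embedded Rhoades' skein module \cite{Rhoades}, a Specht module of shape $(d,d,1^s)$, into a module of partial matchings by replacing each block of a set partition with the sum of all pairs it contains. We replace a block with the sum of all its $m$-element subsets. Each subset is recorded by a determinant, and each leftover element is recorded by an anticommuting variable. For example, if $m=2$ then
\[
h(\{1,2,3\})=\langle1,2\rangle\alpha_3-\langle1,3\rangle\alpha_2+\langle2,3\rangle\alpha_1 .
\]
The minors $\langle u,w\rangle$ satisfy the Ptolemy relation, so this is Kim's map up to signs. A different extension of skein modules to larger blocks appears in \cite{FPPS}.

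We show that products of these block sums span the space of possible leading terms of invariants, in every odd characteristic. Each block sum is realized by a minor or a Pfaffian divided by an explicit integer. When $p>m+1$, an idempotent of the symmetric group carries out the division.

Theorem~\ref{mainGL} also has a consequence for decomposition numbers.

\begin{theorem}\label{mainSpecht}
Let $p>m+1$ and let $\lambda\in\HH$ have at least $m$ rows. Suppose the top $m$ hook lengths in the first column of $\lambda$ are prime to $p$. Let $\bar\lambda$ be obtained by deleting the first column. Then there is a multiplicity-preserving bijection between the composition factors of the Specht modules $S^\lambda$ and $S^{\bar\lambda}$.
\end{theorem}

For $m=1$ this is Peel's theorem \cite{Peel} that hook Specht modules of $\symm_r$ are irreducible when $p\nmid r$. For $m=2$ it combines with James' formula for two-row shapes \cite{James} to give all composition multiplicities of $S^{(a,b,1^c)}$ when $p\geq5$ and $p\nmid(a+c+1)(b+c)$. James' column removal theorem \cite{JamesIII} makes a similar comparison, but only for simple modules whose labels have the same first column as $\lambda$.

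We do not answer the question of \cite{CEKO} when $m$ and $n$ are both at least $2$.

Section 2 collects background. Section 3 constructs the embedding, and Section 4 uses it to find bases of invariants. Section 5 proves Theorems~\ref{mainGL} and~\ref{mainOSp}, and Section 6 proves Theorem~\ref{mainSpecht}. Section 7 discusses the remaining case.

\section{Background}

\subsection{Minors and Specht modules}
Let $(a_{iu})$ be an $M\times N$ matrix of commuting variables. For $C\subseteq[N]$ with $|C|\leq M$, let $\langle C\rangle$ be the minor on the columns $C$ and the first $|C|$ rows. Our semistandard tableaux have entries in $[N]$ and strictly increasing columns. Let $g_i(t)$ denote the substitution
\[
a_{i+1,u}\mapsto a_{i+1,u}+t\,a_{iu}\qquad(u\in[N]).
\]
The following theorem is classical and holds in every characteristic; see \cite{DP,DEP,Grosshans}.

\begin{theorem}\label{classical}
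Consider the space of polynomials in $\Bbbk[a_{iu}]$ which have degree $\lambda_i$ in row $i$ for each $i$, and which are fixed by $g_i(t)$ for all $1\le i<M$ and $t\in\Bbbk$. It is zero unless $\lambda$ is a partition. If $\lambda$ is a partition, it has a basis given by the products $\langle C_1\rangle\langle C_2\rangle\cdots$, where $C_1,C_2,\dots$ are the columns of a semistandard tableau of shape $\lambda$.
\end{theorem}

When $N=|\lambda|$, the part of this space of degree one in each column is the Specht module $S^\lambda$.

The {\em content} of the box in row $i$ and column $j$ is $j-i$. The {\em residue sequence} of a standard tableau lists the contents of the boxes containing $1,2,\dots$, reduced modulo $p$. Let $e_T\in\QQ\symm_k$ be Young's seminormal idempotent for a standard tableau $T$. It kills every irreducible whose shape differs from that of $T$. For the one-column tableau it equals $\frac1{k!}\sum\sgn(\sigma)\sigma$.

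\begin{theorem}[Murphy \cite{Murphy}]\label{murphy}
The sum of the $e_T$ over all standard tableaux $T$ with a given residue sequence lies in $\ZZ_{(p)}\symm_k$.
\end{theorem}

Over $\QQ$, the $\symm_k$-module $V^{\otimes k}$ is a sum of induction products of $(\QQ^m)^{\otimes(k-s)}$ with the sign representation of $\symm_s$. By the dual Pieri rule, all its constituents have shapes in $\HH$.

\subsection{Rings of invariants}
Fix $N\geq1$. Let $X$ be the algebra generated by commuting variables $a_{iu}$ and anticommuting variables $\alpha_u$, for $i\in[m]$ and $u\in[N]$. Let $X'$ be a second copy with variables $b_{iu}$ and $\beta_u$. Let $P=X\otimes X'$, with the $\alpha$'s and $\beta$'s anticommuting. We work over $\Bbbk$ unless another base ring is named. Put
\[
q_i=\sum_u a_{iu}\frac{\partial}{\partial\alpha_u},\qquad q_i'=\sum_u\alpha_u\frac{\partial}{\partial a_{iu}}.
\]

A vector is invariant under an algebraic supergroup if and only if it is fixed by the even subgroup and killed by the odd part of the Lie superalgebra \cite{Masuoka}. For $GL(m|1)$ acting on $P$, the even subgroup $GL_m\times GL_1$ acts on the $a$'s and $\alpha$'s, and dually on the $b$'s and $\beta$'s. The odd part is spanned by
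\begin{equation}\label{oddGL}
q_i-\sum_u\beta_u\frac{\partial}{\partial b_{iu}},\qquad q_i'+\sum_u b_{iu}\frac{\partial}{\partial\beta_u}\qquad(i\in[m]).
\end{equation}
The basic invariants are
\[
x_{uw}=\sum_{i=1}^m a_{iu}b_{iw}+\alpha_u\beta_w .
\]

For even $m$, the supergroup $OSp(1|m)$ acts on $X$ with basic invariants
\[
y_{uw}=\sum_{i=1}^{m/2}(a_{2i-1,u}a_{2i,w}-a_{2i,u}a_{2i-1,w})+\alpha_u\alpha_w .
\]
Its even subgroup is $Sp_m\times\{\pm1\}$, where the second factor rescales the $\alpha$'s. The odd part is spanned by the operators $q_i+(-1)^iq'_{\bar\imath}$, where $i\mapsto\bar\imath$ swaps $2j-1$ and $2j$ for each $j$.

The {\em multilinear part} of $X$ is spanned by the monomials of degree one in each column index $u$. It is the $\symm_N$-module $V^{\otimes N}$, and the invariant of a perfect matching is the product of the corresponding $y_{uw}$. In the same way, the multilinear part of $P$ is $\End(V^{\otimes N})$, and $\Phi_N(\sigma)$ corresponds to $\prod_u x_{\sigma(u),u}$.

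\section{The embedding}
A monomial of $X$ has {\em weight} $(\mu|s)$ if it has degree $\mu_i$ in the $i$th row of $a$'s and degree $s$ in the $\alpha$'s. We write $(\mu|s)>(\nu|t)$ if $s<t$, or if $s=t$ and $\mu$ is lexicographically greater than $\nu$. This total order is compatible with addition. We associate to $(\mu|s)$ the sequence $(\mu,1^s)=(\mu_1,\dots,\mu_m,1,\dots,1)$. Each partition in $\HH$ comes from exactly one weight.

\begin{definition}
An element of $X$ is {\em primitive} if it is fixed by $g_i(t)$ for all $1\leq i<m$ and $t\in\Bbbk$, and is killed by $q_m$.
\end{definition}

For $J\subseteq[N]$, let $\alpha_J$ be the product of the $\alpha_u$ with $u\in J$, in increasing order. For $I\subseteq B$, let $\sgn(I,B)$ be the sign of the permutation of $B$ which lists $I$ and then $B\setminus I$, each in increasing order. Here is our version of Kim's map.

\begin{definition}
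Let $B\subseteq[N]$. If $|B|\leq m$, put $h(B)=\langle B\rangle$. If $|B|\geq m$, put
\[
h(B)=\sum_{I\subseteq B,\ |I|=m}\sgn(I,B)\,\langle I\rangle\,\alpha_{B\setminus I}.
\]
For a tableau $T$ with columns $C_1,C_2,\dots$, put $h_T=h(C_1)h(C_2)\cdots$.
\end{definition}

If $T$ has shape $(\mu,1^s)\in\HH$, then only its first column can have more than $m$ boxes, and $h_T$ has weight $(\mu|s)$. Kim determined the image of his map over $\mathbb{C}$. We need a description of the image which is valid modulo $p$. In the multilinear case, the following is a form of James' kernel intersection theorem \cite{James}.

\begin{proposition}\label{embedding}
There are no nonzero primitive elements of weight $(\mu|s)$ unless $(\mu,1^s)$ is a partition. If it is a partition, then the $h_T$, for $T$ semistandard of shape $(\mu,1^s)$, form a basis of the primitive elements of this weight. When $N=|\mu|+s$, the multilinear ones form a copy of $S^{(\mu,1^s)}$.
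\end{proposition}

\begin{proof}
For $s=0$ this is Theorem~\ref{classical}, so assume $s\geq1$. Add rows $m+1,\dots,m+s$ to the matrix $(a_{iu})$. Define a map $\iota$ on the elements of $X$ of degree $s$ in the $\alpha$'s, linear over the original variables $a_{iu}$, by
\[
\iota(\alpha_{u_1}\cdots\alpha_{u_s})=\det(a_{m+i,u_j})_{i,j=1}^s .
\]
This map is injective and commutes with permutations of the columns. If $f$ has weight $(\mu|s)$, then $\iota(f)$ has row degrees $(\mu,1^s)$.

The map $\iota$ commutes with $g_i(t)$ for $i<m$. For $i>m$, the substitution $g_i(t)$ is a row operation on the determinants above, so it fixes $\iota(f)$. For $i=m$, expanding these determinants along their first row gives
\[
g_m(t)\,\iota(f)=\iota(f)+t\,\iota'(q_mf).
\]
Here $\iota'$ is the analogous injective map in degree $s-1$, formed from rows $m+2,\dots,m+s$. So $f$ is primitive if and only if $\iota(f)$ lies in the space described by Theorem~\ref{classical}.

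Finally, Laplace expansion along the first $m$ rows gives $\iota(h(B))=\langle B\rangle$ whenever $|B|=m+s$. Hence $\iota$ sends the elements $h_T$ to the basis in Theorem~\ref{classical}.
\end{proof}

\section{The invariants}
The {\em leading term} of a nonzero element of $X$ is its component of largest weight. For an element of $P$, we use the weight of the factor in $X$. The method of this section is to bound the possible leading terms of invariants and then to realize all of them. It is related to the highest weight filtrations of \cite{Grosshans}. Weights, primitivity and the map $h'$ are defined for $X'$ just as for $X$.

\begin{lemma}\label{leading}
\begin{enumerate}
\item The leading term of a $GL(m|1)$-invariant in $P$ is a linear combination of products $h_Th'_U$, where $T$ and $U$ are semistandard of the same shape in $\HH$.
\item The leading term of an $OSp(1|m)$-invariant in $X$ is a linear combination of elements $h_T$, where $T$ is semistandard of a shape in $\HH$ whose columns all have even length.
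\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be an invariant, with weight components $f_\nu$ and leading term $f_\omega$.

(1) The diagonal torus fixes $f$, so every monomial of $f$ has the same weight in $X$ as in $X'$. The substitution $g_i(t)$ on $X$, together with $b_{iu}\mapsto b_{iu}-t\,b_{i+1,u}$ on $X'$, fixes $f$. Its action on $X'$ is the identity plus terms which lower the weight. Comparing components of $X'$-weight $\omega$ gives $(g_i(t)\otimes1)f_\omega=f_\omega$.

Similarly, the first operator in \eqref{oddGL} with $i=m$ is $q_m$ plus a term which lowers the $X'$-weight. This gives $(q_m\otimes1)f_\omega=0$. So $f_\omega$ is primitive in the factor $X$. Exchanging the two factors and using the second operator in \eqref{oddGL} shows that it is primitive in $X'$ as well. Now apply Proposition~\ref{embedding}.

(2) Write $\omega=(\mu|s)$. Invariance under the diagonal torus of $Sp_m$ and under $\{\pm1\}$ shows that $\mu_{2i-1}=\mu_{2i}$ for all $i$ and that $s$ is even. By Proposition~\ref{embedding}, it is enough to show that $f_\omega$ is primitive.

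The operator $q_m+q'_{m-1}$ kills $f$. Its component of degree $s-1$ in the $\alpha$'s shows that $q_mf_\omega=0$. Next write $g_i(t)=\sum_d t^dE^{(d)}$, where $E^{(d)}$ adds $d\gamma$ to the weight and $\gamma=\epsilon_i-\epsilon_{i+1}$. If $i$ is odd, then $g_i(t)\in Sp_m$, so $E^{(d)}f_\omega=0$ for $d\geq1$.

If $i$ is even, then $Sp_m$ contains the product of $g_i(t)$ with the substitution $a_{i-1,u}\mapsto a_{i-1,u}+t\,a_{i+2,u}$. Write the latter as $\sum_e t^eF^{(e)}$, where $F^{(e)}$ subtracts $e\gamma'$ from the weight and $\gamma'=\epsilon_{i-1}-\epsilon_{i+2}$. For $d\geq1$, taking the coefficient of $t^d$ in weight $\omega+d\gamma$ gives
\[
\sum_{e=0}^dE^{(d-e)}F^{(e)}f_{\omega+e(\gamma+\gamma')}=0 .
\]
Since $\omega+e(\gamma+\gamma')>\omega$ for $e\geq1$, only the term $e=0$ survives. So $E^{(d)}f_\omega=0$ again.
\end{proof}

The invariants which realize these leading terms are the following.

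\begin{definition}
Let $B,B'\subseteq[N]$ have size $k$, and put $s=\max(k-m,0)$. Over $\QQ$, define the {\em divided minor} and, when $m$ and $k$ are even, the {\em divided Pfaffian}
\[
z(B,B')=\frac{1}{s!}\det(x_{uw})_{u\in B,\,w\in B'},\qquad z(B)=\frac1{(s-1)!!}\Pf(y_{uw})_{u,w\in B}.
\]
Here $(s-1)!!=1\cdot3\cdots(s-1)$, which is $1$ when $s=0$.
\end{definition}

\begin{lemma}\label{divided}
The elements $z(B,B')$ and $z(B)$ have integer coefficients, and their reductions modulo $p$ are invariant. Their leading terms are $\pm h(B)h'(B')$ and $\pm h(B)$ respectively.
\end{lemma}

\begin{proof}
Let $x^0$ be the part of the matrix $x$ which does not involve $\alpha$ or $\beta$. For sets $J,J'$ of size $j$, all $j!$ terms of $\det(\alpha_u\beta_w)_{u\in J,\,w\in J'}$ are equal to $(-1)^{\binom j2}\alpha_J\beta_{J'}$. Expanding the determinant of a sum therefore gives
\[
\det(x_{B,B'})=\sum_{j}(-1)^{\binom j2}j!\sum_{|I|=|I'|=k-j}\sgn(I,B)\sgn(I',B')\det(x^0_{I,I'})\,\alpha_{B\setminus I}\beta_{B'\setminus I'} .
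\]
Since $x^0$ has rank at most $m$, only terms with $j\geq s$ occur, so $s!$ divides the sum. The leading term has $j=s$. By the Cauchy--Binet formula, $\det(x^0_{I,I'})$ has leading term $h(I)h'(I')$, and it equals this term when $|I|=m$. This gives the stated leading term of $z(B,B')$.

Likewise, let $y^0$ be the part of $y$ which does not involve $\alpha$. We have $\Pf(\alpha_u\alpha_w)_{u,w\in J}=(|J|-1)!!\,\alpha_J$, so
\[
\Pf(y_B)=\sum_{I\subseteq B,\ |I|\text{ even}}(k-|I|-1)!!\,\sgn(I,B)\Pf(y^0_I)\,\alpha_{B\setminus I}.
\]
The Pfaffian $\Pf(y^0_I)$ is the sum of the minors of $(a_{iu})$ on the columns $I$ whose row set is a union of pairs $\{2i-1,2i\}$. It vanishes for $|I|>m$, equals $\langle I\rangle$ for $|I|=m$, and has leading term $\langle I\rangle$ for $|I|<m$. The claims about $z(B)$ follow as before.

Minors and Pfaffians of the basic invariants are invariant over $\ZZ$. Our rings are free over $\ZZ$, so the divided elements are also invariant over $\ZZ$, and hence modulo $p$.
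\end{proof}

For tableaux $T$ and $U$ of the same shape, with columns $C_j$ and $D_j$, put $z_{T,U}=\prod_jz(C_j,D_j)$. If $m$ and all the column lengths are even, put $z_T=\prod_jz(C_j)$.

\begin{theorem}\label{basis}
Let $p$ be any odd prime.
\begin{enumerate}
\item The $z_{T,U}$, for semistandard $T,U$ of the same shape in $\HH$, form a basis of $P^{GL(m|1)}$.
\item For even $m$, the $z_T$, for semistandard $T$ of a shape in $\HH$ with all columns even, form a basis of $X^{OSp(1|m)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{embedding}, the elements $h_Th'_U$ are linearly independent. In particular they are nonzero, so Lemma~\ref{divided} shows that $z_{T,U}$ has leading term $\pm h_Th'_U$. Hence the $z_{T,U}$ are independent.

Given a nonzero homogeneous invariant, Lemma~\ref{leading} allows us to subtract a combination of the $z_{T,U}$ so that the result is zero or has a smaller leading weight. Each degree has finitely many weights, so the $z_{T,U}$ span. The same argument proves (2).
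\end{proof}

\section{The image}
It remains to decide when divided minors and Pfaffians are polynomials in the basic invariants. The hypothesis $p>m+1$ enters through the next lemma.

\begin{lemma}\label{residue}
Suppose $p>m+1$, and let $k$ be a positive integer congruent to $m$ or $m+1$ modulo $p$. Then some $e\in\ZZ_{(p)}\symm_k$ acts on $V^{\otimes k}$, over $\QQ$, as $\frac1{k!}\sum_\sigma\sgn(\sigma)\sigma$.
\end{lemma}

\begin{proof}
Let $e$ be the element given by Theorem~\ref{murphy} for the residue sequence $(0,-1,\dots,1-k)$. All constituents of $V^{\otimes k}$ have shapes in $\HH$. So it suffices to show that the one-column tableau is the only standard tableau with this residue sequence and with shape in $\HH$.

Suppose $T$ is another, and let $l+1$ be its entry in the box $(1,2)$. This box has content $1$, so $l\equiv-1\pmod p$. In particular $l\geq p-1>m$. The nonnegative integer $k-(l+1)$ is congruent to $m$ or $m+1$, both of which are less than $p$. Hence $k\geq l+1+m$.

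We claim that the entry $l+1+j$ is in the box $(j+1,2)$ for $0\leq j\leq m$. This is true for $j=0$. For $j\geq1$, by induction the smaller entries fill two columns of lengths $l$ and $j$. The boxes which can be added are
\[
(l+1,1),\qquad(1,3),\qquad(j+1,2),
\]
with residues $1$, $2$ and $1-j$. The entry $l+1+j$ has residue $-l-j\equiv1-j$. Since $0<j<j+1<p$, this residue is neither $1$ nor $2$, which proves the claim.

Taking $j=m$ shows that $T$ contains the box $(m+1,2)$. So its shape is not in $\HH$, a contradiction.
\end{proof}

We obtain the first fundamental theorem in its polynomial form.

\begin{theorem}\label{polynomial}
If $p>m+1$, then the algebra $P^{GL(m|1)}$ is generated by the $x_{uw}$. If moreover $m$ is even, then $X^{OSp(1|m)}$ is generated by the $y_{uw}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{basis}, it is enough to show that $z(B,B')$ and $z(B)$ are polynomials in the basic invariants with coefficients in $\ZZ_{(p)}$. We use induction on $k=|B|$. There is nothing to prove for $k\leq m$, so let $k>m$. After relabeling, we may take $N=k$ and $B=B'=[k]$.

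If $p\nmid k-m$, expanding along the first row gives
\[
z(B,B')=\frac1{k-m}\sum_{w\in B'}\pm\,x_{1w}\,z(B\setminus\{1\},B'\setminus\{w\}),
\]
and the inductive hypothesis applies. If $p\mid k-m$, let the element $e$ of Lemma~\ref{residue} act by permuting the columns of $X$. Then $e\cdot(x_{11}\cdots x_{kk})=\det(x)/k!$, so
\[
z(B,B')=\frac{k!}{(k-m)!}\;e\cdot(x_{11}\cdots x_{kk}).
\]
The right side is a $\ZZ_{(p)}$-linear combination of products of the $x_{uw}$.

For Pfaffians, if $p\nmid k-m-1$ we use the expansion
\[
z(B)=\frac1{k-m-1}\sum_{w=2}^k\pm\,y_{1w}\,z(B\setminus\{1,w\}).
\]
If $p\mid k-m-1$, then Lemma~\ref{residue} gives $e\cdot(y_{12}y_{34}\cdots y_{k-1,k})=\Pf(y)/(k-1)!!$. The element $z(B)$ is an integer multiple of this one.
\end{proof}

For the converse, we observe that a failure of the first fundamental theorem persists in all higher degrees.

\begin{lemma}\label{persist}
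If $\Phi_{r+1}$ is surjective, with $r\geq1$, then so is $\Phi_r$. If matchings span the $OSp(1|m)$-invariants of $V^{\otimes(k+2)}$, with $k\geq2$, then they span those of $V^{\otimes k}$.
\end{lemma}

\begin{proof}
Let $f$ be an invariant of the smaller degree, and let $\eta$ be the basic invariant in $V\otimes V^*$ or $V\otimes V$. Write $f\otimes\eta$ as a linear combination of permutations or matchings. Now contract one tensor factor of $\eta$ against a factor of $f$. This returns $f$, and it sends each permutation or matching to a scalar multiple of one of the smaller degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainGL}]
Take $N=r$. The multilinear elements of the basis in Theorem~\ref{basis}(1) are indexed by pairs of standard tableaux, which gives the dimension. The divided minor $z([k],[k])$ corresponds to the divided antisymmetrizer in the statement. Up to permutations on either side, each basis element is a tensor product of one divided antisymmetrizer with ordinary antisymmetrizers. This gives the generators.

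If $p>m+1$, then $\Phi_r$ is surjective by Theorem~\ref{polynomial}. If $r<m+p$, then it is surjective because every factorial $(k-m)!$ with $m<k\leq r$ is prime to $p$.

Suppose $p\leq m+1$. By Lemma~\ref{persist}, it remains to show that $\Phi_r$ is not surjective for $r=m+p$, a case also covered by \cite[Theorem B]{CEKO}. The smallest partition outside $\HH$ has $2m+2$ boxes, and $r\leq2m+1$. So the target of $\Phi_r$ has dimension $r!$. But $\det(x)=p!\,z([r],[r])$ vanishes modulo $p$. Thus $\Phi_r$ is not injective, and so it is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainOSp}]
If $p>m+1$, apply Theorem~\ref{polynomial}. If $k<m+p$, apply Theorem~\ref{basis}(2), noting that all the denominators which occur are prime to $p$.

Suppose $p\leq m+1$. By Lemma~\ref{persist}, it suffices to treat $k=m+p+1\leq2m+2$. The smallest partition outside $\HH$ with all columns even has $2m+4$ boxes. So the dimension of the space of invariants is the number of standard tableaux with $k$ boxes and all columns even. This is $(k-1)!!$, the number of perfect matchings of $[k]$. The matchings are linearly dependent, because $\Pf(y)=p!!\,z([k])$ vanishes modulo $p$. Hence they do not span.
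\end{proof}

\section{Composition factors}
We now prove Theorem~\ref{mainSpecht}. Write $\lambda=(\mu,1^s)$ and $r=|\lambda|$. Let $Y=V^{\otimes r}$, and let $Y_s$ be its part of degree $s$ in the $\alpha$'s. Put $E_{ij}=\sum_u a_{iu}\,\partial/\partial a_{ju}$ and $E_0=\sum_u\alpha_u\,\partial/\partial\alpha_u$. The $q_i$ anticommute with each other, as do the $q_i'$, and
\[
q_iq_j'+q_j'q_i=E_{ij}+\delta_{ij}E_0 .
\]

We use the following standard facts about $GL_m$; see \cite{Donkin}. Let $\Delta(\nu)$ and $\TT(\nu)$ be the Weyl module and the indecomposable tilting module of highest weight $\nu$. Then $\Hom_{GL_m}(\Delta(\nu),L)$ is the space of highest weight vectors of weight $\nu$ in $L$. Tensoring with the determinant adds $(1^m)$ to the label of either module. Since $p>m$, the indecomposable summands of $(\Bbbk^m)^{\otimes d}$ are exactly the $\TT(\nu)$ for partitions $\nu$ of $d$ with at most $m$ rows.

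Consider the element
\[
\Omega=q_m\cdots q_1\,q_1'\cdots q_m'
\]
of the enveloping algebra. It commutes with $GL_m\times GL_1$. On $Y$, its image is killed by every $q_i$, and it kills every $q_i'Y$. Putting $\Omega$ in Poincar\'e--Birkhoff--Witt order writes it as $c$ plus terms which begin with some $q_i'$ and end with some $q_j$. Here $c$ is a $GL_m$-invariant element of the enveloping algebra of the even part. The next two lemmas use familiar computations from the theory of typical modules \cite{Kac} and of the ghost centre \cite{Gorelik}.

\begin{lemma}\label{scalar}
On a $GL_m$-highest weight vector of weight $(\nu|s)$, the element $c$ acts by the scalar $c(\nu)=\prod_{j=1}^m(\nu_j+s+m-j)$.
\end{lemma}

\begin{proof}
By passing to an induced module, we may assume that the vector $v$ is killed by every $q_i$, so that $cv=\Omega v$. Put $v_{m+1}=v$ and $v_j=q_j'v_{j+1}$. For $i<j\leq l$, the operator $E_{il}$ commutes with $q_j',\dots,q_m'$ and kills $v$. So $q_iv_j=0$ for $i<j$. Therefore
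\[
q_jv_j=(E_{jj}+E_0)v_{j+1}=(\nu_j+s+m-j)\,v_{j+1}.
\]
Apply this for $j=1,\dots,m$ in turn.
\end{proof}

The factors of $c(\mu)$ are the hook lengths in Theorem~\ref{mainSpecht}, so $c(\mu)\neq0$. Let $Z$ be the summand of $Y_s$ on which $\Omega$ is invertible in the Fitting decomposition. It is stable under $GL_m\times\symm_r$ and is killed by every $q_i$. So $\Omega$ acts on $Z$ as $c$.

\begin{lemma}\label{restrict}
The map $\Bbbk\symm_r\to\End_{GL_m}(Z)$ is surjective.
\end{lemma}

\begin{proof}
Let $\psi\in\End_{GL_m}(Z)$. Extend it by zero on the Fitting complement and on each $Y_t$ with $t\neq s$. In the module $\End(Y)$, put $\theta=q_1'\cdots q_m'\cdot\psi$ and $f=q_m\cdots q_1\cdot\theta$. We claim that $f$ is $GL(m|1)$-invariant.

Certainly $f$ is fixed by the even subgroup and killed by each $q_i$. The element $\theta$ is killed by each $q_i'$ and by each $E_{ji}$ with $j\neq i$, and $(E_{ii}+E_0)\theta=(m-1)\theta$. Put $\theta_i=\prod_{j\neq i}q_j\cdot\theta$. Then $q_i'\theta_i=0$ and $(E_{ii}+E_0)\theta_i=0$. So $q_i'f=\pm q_i'q_i\theta_i=0$, which proves the claim.

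Let $v\in Z$. Every $q_i$ kills $v$, and $\psi$ vanishes on $Y_t$ for $t>s$, so $f(v)=\Omega\psi(v)$. By Theorem~\ref{mainGL}, $f$ is in the image of $\Bbbk\symm_r$. The lemma follows because $\Omega$ is invertible on $Z$.
\end{proof}

\begin{lemma}\label{summands}
The indecomposable summands of the $GL_m$-module $Z$ are exactly the $\TT(\nu)$ with $|\nu|=|\mu|$, $\nu_m\geq1$ and $c(\nu)\neq0$.
\end{lemma}

\begin{proof}
The module $Y_s$ is a sum of copies of $(\Bbbk^m)^{\otimes|\mu|}$, so $Z$ is a sum of modules $\TT(\nu)$. Since $\TT(\nu)$ is indecomposable, $c(\nu)$ is the only eigenvalue of $c$ on it. Thus $c(\nu)\neq0$ for each summand of $Z$. If $s=0$, this forces $\nu_m\geq1$. If $s>0$, then $\nu_m\geq1$ by Proposition~\ref{embedding}, because the highest weight vectors of $Z$ are primitive.

For the converse, let $\overline Y=Y/\sum_iq_i'Y$. Then $\Omega$ induces $c$ on $\overline Y$, and $Z$ maps isomorphically onto the summand of $\overline Y_s$ on which $c$ is invertible. Since $p>m$, the super exterior power $\bigwedge^mV$ is a summand of $V^{\otimes m}$. It is free of rank one over the exterior algebra on the $q_i'$, with a generator spanning the determinant representation. Hence $\overline Y$ has a summand isomorphic to $\det\otimes V^{\otimes(r-m)}$. So $\overline Y_s$ has a summand $\det\otimes(\Bbbk^m)^{\otimes(|\mu|-m)}$, of which every $\TT(\nu)$ with $|\nu|=|\mu|$ and $\nu_m\geq1$ is in turn a summand.
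\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainSpecht}]
A primitive vector is killed by every $q_i$, since $q_i=[E_{im},q_m]$ for $i<m$. So $\Omega$ acts on the primitive vectors of weight $(\mu|s)$ by the nonzero scalar $c(\mu)$, and these vectors lie in $Z$. Proposition~\ref{embedding} now gives
\[
S^\lambda\cong\Hom_{GL_m}(\Delta(\mu),Z).
\]

The simple $\End_{GL_m}(Z)$-modules are indexed by the isomorphism classes of summands $\TT(\nu)$ of $Z$. The one indexed by $\nu$ occurs in $\Hom_{GL_m}(\Delta(\mu),Z)$ with multiplicity
\begin{equation}\label{mult}
\dim\Hom_{GL_m}(\Delta(\mu),\TT(\nu)).
\end{equation}
By Lemma~\ref{restrict}, these modules are simple and pairwise nonisomorphic over $\Bbbk\symm_r$. If \eqref{mult} is nonzero, then $c(\nu)=c(\mu)\neq0$. So by Lemma~\ref{summands}, the composition multiplicities of $S^\lambda$ are the nonzero numbers \eqref{mult}, as $\nu$ runs over the partitions of $|\mu|$ with exactly $m$ rows.

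The same reasoning applies to $S^{\bar\lambda}\cong\Hom_{GL_m}(\Delta(\bar\lambda),(\Bbbk^m)^{\otimes|\bar\lambda|})$, with the theorem of De Concini and Procesi in place of Lemma~\ref{restrict}. Its composition multiplicities are the nonzero numbers $\dim\Hom_{GL_m}(\Delta(\bar\lambda),\TT(\bar\nu))$, as $\bar\nu$ runs over the partitions of $|\bar\lambda|$ with at most $m$ rows. Since $\mu=\bar\lambda+(1^m)$, tensoring with the determinant matches the two lists.
\end{proof}

\section{Future directions}
The question of \cite{CEKO} remains open for $GL(m|n)$ with $m,n\geq2$ and $p>m+n$. The first such case is $GL(2|2)$ with $p=5$. Our argument uses the hypothesis $n=1$ in Proposition~\ref{embedding}. With one odd coordinate, the anticommuting part of a weight vector is a single exterior power, which $\iota$ turns into a determinant. With several odd coordinates, one would need a substitute for this step.

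\begin{question}
Suppose $m,n\geq2$ and $p>m+n$. Do the $GL(m|n)$-invariants of vectors and covectors have a basis indexed by pairs of semistandard tableaux of the same shape $\lambda$, where $\lambda_{m+1}\leq n$, as in Theorem~\ref{basis}?
\end{question}

It would also be interesting to remove the hypothesis on hook lengths from Theorem~\ref{mainSpecht}. An answer for $m=2$ would give the composition multiplicities of all of Rhoades' skein modules in characteristic at least $5$.

\end{document}
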